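\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tu}{\mathbb{T}_{\mathbf u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincor}{Corollary}

\begin{document}
\title{An Elementary Proof of the Cellarosi--Sinai Theorem\\ on Square-Free Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cellarosi and Sinai proved that the shift, with the measure given by the
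frequencies of patterns of square-free numbers, is isomorphic to a translation
on $\prod_p\Z/p^2\Z$. We give a short, self-contained proof. The essential
step, the inversion of the coding map, is reduced to one application of the
Chinese Remainder Theorem and one union bound. It uses no ergodic theory and no
harmonic analysis.
\end{abstract}

\noindent{\bf Keywords}: square-free numbers, Mirsky measure, Chinese Remainder
Theorem, pure point spectrum. {\bf MSC}: 37A35, 37A44, 11N25.

\section*{Introduction and Notations}
The letters $p$ and $q$ stand for primes. Deleting the multiples of every $p^2$
from the positive integers leaves the \emph{square-free} numbers, whose
indicator is the square $\mu^2$ of the M\"obius function. P.~Sarnak
\cite{Sarnak} proposed to study this sequence dynamically, and F.~Cellarosi and
Ya.G.~Sinai \cite{CS} identified the measure-preserving system that it
generates.

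Seen from a large random integer, the square-free numbers look like the outcome
of a random sieve, in which one residue class modulo each $p^2$ is chosen
uniformly and deleted. The theorem of \cite{CS} comes down to the fact that the
surviving integers almost surely determine the deleted classes. We prove this
fact directly.

\subsection{Notations}
Let
\[ \GG=\prod_p\Z/p^2\Z,\qquad \bu=(1,1,1,\ldots),\qquad \Tu\bg=\bg+\bu. \]
We write $\BB$ for the Borel $\sigma$-algebra of $\GG$, and $\PP$ for the Haar
measure, under which the coordinates $g_p$ of $\bg$ are independent and uniform.

For an integer $K\geq2$, a \emph{$K$-cylinder} is a subset of $\GG$ obtained by
prescribing $g_q$ for all $q\leq K$. There are $M_K=\prod_{q\leq K}q^2$ of
them, all of the same measure. By the Chinese Remainder Theorem, $n\bu$ visits
each $K$-cylinder for exactly one residue $n$ modulo $M_K$. Apart from this, the
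only arithmetic input is the inequality
\begin{equation}\label{tail}
\sum_{q>K}\frac1{q^2}\leq\int_K^\infty\frac{\mathrm dt}{t^2}=\frac1K .
\end{equation}

\section{Formulation of the results}

\subsection{Correlation functions}
For $r\geq0$ and integers $0<k_1<\ldots<k_r$, put
\[ \mathbb E_N(k_1,\ldots,k_r)
   =\frac1N\sum_{n=1}^N\mu^2(n)\mu^2(n+k_1)\cdots\mu^2(n+k_r). \]
The \emph{correlation functions} of the square-free numbers are
\begin{equation}\label{corr}
c_{r+1}(k_1,\ldots,k_r)=\lim_{N\to\infty}\mathbb E_N(k_1,\ldots,k_r).
\end{equation}
L.~Mirsky \cite{Mirsky} showed that these limits exist. We shall not assume his
theorem, since the part we need is proved in Section \ref{sec-corr}.

\subsection{The dynamical system}
Let $X=\{0,1\}^{\Z}$, with its Borel $\sigma$-algebra $\mathcal B$ and the shift
$(Tx)(n)=x(n+1)$. The \emph{natural measure} of \cite{CS}, also called the
Mirsky measure, is the probability measure $\Pi$ on $X$ such that
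\begin{equation}\label{def-Pi}
\Pi\{x:\ x(k_0)=\ldots=x(k_r)=1\}=c_{r+1}(k_1-k_0,\ldots,k_r-k_0)
\end{equation}
for all integers $k_0<\ldots<k_r$. The sets in \eqref{def-Pi} generate
$\mathcal B$ and are closed under finite intersections, so there is at most one
such measure. Finally, let
\[ \Lambda=\{\lambda\in\C:\ \lambda^{d^2}=1\text{ for some square-free }d\}
          =\bigcup_{K\geq2}\{\lambda\in\C:\ \lambda^{M_K}=1\}. \]
Cancelling common factors $p^2$ in $l/d^2$ gives the description used in
\cite{CS}: the group $\Lambda$ consists of the numbers $e^{2\pi il/d^2}$ with
$d$ and $\gcd(l,d^2)$ square-free.

\begin{maintheorem}[Cellarosi and Sinai \cite{CS}]\leavevmode
\begin{itemize}
\item[(i)] The system $(X,\mathcal B,\Pi,T)$ is ergodic, its spectrum is pure
point, and its group of eigenvalues is $\Lambda$.
\item[(ii)] The systems $(X,\mathcal B,\Pi,T)$ and $(\GG,\BB,\PP,\Tu)$ are
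isomorphic.
\end{itemize}
\end{maintheorem}

\begin{maincor}[\cite{CS,Sarnak}]
The system $(X,\mathcal B,\Pi,T)$ has zero entropy and is not weakly mixing.
\end{maincor}

The isomorphism is the \emph{coding map} $\varphi:\GG\to X$,
\begin{equation}\label{def-phi}
\varphi(\bg)(n)=\begin{cases}
0,&\text{if $g_q+n=0$ in $\Z/q^2\Z$ for some $q$;}\\
1,&\text{otherwise.}\end{cases}
\end{equation}
This map is Borel, and $\varphi\circ\Tu=T\circ\varphi$.

The proof in \cite{CS} is spectral. It relies on exponential sums of $c_2$ and
$c_3$, on Rokhlin's unitary rings, and on von Neumann's isomorphism theorem. It
is noted there that Sarnak's methods also yield the isomorphism. A description
of the sieve as a stationary random process appears earlier, in the work of
G.~Grimmett \cite{Grimmett}.

The simplest earlier proof that we know, and the closest to ours, is due to
E.H.~El~Abdalaoui, M.~Lema\'nczyk and T.~de~la~Rue \cite[\S3]{ALR}. We take
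from it the plan of inverting $\varphi$ by finding the progressions on which
$\varphi(\bg)$ vanishes. The difficulty is to show that there is only one such
progression modulo each $p^2$. In \cite{ALR} this takes three steps. First,
$\Tu^{p^2}$ is conjugated, on each level set of $g_p$, to an ergodic rotation of
$\prod_{q\neq p}\Z/q^2\Z$. This is used to identify the $\Tu^{p^2}$-invariant
sets, which gives a conditional zero-one law. The value one is then excluded by
the positivity of an Euler product. Ergodic arguments are also used by
M.~Baake and C.~Huck \cite{BH} for visible lattice points, and by G.~Keller and
C.~Richard \cite{KR}, who pass through configurations of maximal density. The
theorem has been extended to number fields and to more general sieves
\cite{ADK,Araujo}. In the setting of number fields, Cellarosi
\cite[\S3]{Cellarosi} recently derived the same uniqueness from the pointwise
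ergodic theorem.

Our contribution is the proof of Lemma \ref{lem-key}, which replaces all three
steps by testing a single term of the progression. The term is chosen
\emph{after} the coordinates $g_q$, $q\leq K$, are known, so that no small prime
deletes it. By \eqref{tail}, the large primes delete it with probability at
most $1/K$. Separating small primes from large ones is a classical device of
sieve theory, but we have not seen it used in this way to invert $\varphi$. As
a result, part (ii) is proved without knowing that any transformation is
ergodic.

Section \ref{sec-corr} shows that $\varphi$ carries $\PP$ to $\Pi$. Section
\ref{sec-inverse} inverts $\varphi$ and proves part (ii). Section
\ref{sec-spectrum} deduces part (i) and the Corollary. The arguments of
Sections \ref{sec-corr} and \ref{sec-spectrum} are standard, and are written
out to make the proof complete.

\section{A formula for the correlation functions}\label{sec-corr}
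The next statement is Mirsky's theorem without an error term; compare
\cite[\S4]{ALR}.

\begin{prop}\label{prop-Mirsky}
The limits \eqref{corr} exist, and $\Pi=\varphi_*\PP$.
\end{prop}
\begin{proof}
Fix $0=k_0<k_1<\ldots<k_r$. The sets
\[ A_K=\{\bg:\ g_q+k_j\neq0\text{ for all $q\leq K$ and $0\leq j\leq r$}\} \]
decrease to $A=\{\bg:\ \varphi(\bg)(k_0)=\ldots=\varphi(\bg)(k_r)=1\}$, and
$\mathbb E_N=\mathbb E_N(k_1,\ldots,k_r)$ is the proportion of $n\in[1,N]$ with
$n\bu\in A$.

Since $A_K$ is a union of $K$-cylinders, the integers $n$ with $n\bu\in A_K$
have density $\PP(A_K)$. If $n\in[1,N]$ and $n\bu\in A_K\smallsetminus A$, then
one of the numbers $n+k_j\in[1,N+k_r]$ is a multiple of some $q^2$ with $q>K$.
By \eqref{tail}, there are at most $(r+1)(N+k_r)/K$ such $n$. Hence
\[ \PP(A_K)-\frac{r+1}{K}\leq\liminf_{N\to\infty}\mathbb E_N
   \leq\limsup_{N\to\infty}\mathbb E_N\leq\PP(A_K), \]
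and letting $K\to\infty$ shows that $\mathbb E_N\to\PP(A)$. Thus $\varphi_*\PP$
satisfies \eqref{def-Pi} when $k_0=0$. Being $T$-invariant, it does so for every
$k_0$.
\end{proof}

\section{The inverse of the coding map}\label{sec-inverse}
For $a\in\Z/p^2\Z$, consider the closed set
\[ V_{p,a}=\{x\in X:\ x(n)=0\text{ for all }n\equiv-a\ (\mathrm{mod}\ p^2)\}. \]
By \eqref{def-phi}, $g_p=a$ implies $\varphi(\bg)\in V_{p,a}$. The converse
holds almost surely.

\begin{lem}\label{lem-key}
For every $p$ and $a$, the set
$E=\{\bg:\ g_p\neq a,\ \varphi(\bg)\in V_{p,a}\}$ has measure zero.
\end{lem}
\begin{proof}
Let $K\geq p$, and let $C$ be a $K$-cylinder on which $g_p\neq a$. The
coordinates $g_q$, $q\leq K$, are constant on $C$, so the Chinese Remainder
Theorem gives an integer $n$, depending only on $C$, with
\[ n\equiv-a\ (\mathrm{mod}\ p^2),\qquad
   n\equiv1-g_q\ (\mathrm{mod}\ q^2)\quad\text{for }q\leq K,\ q\neq p. \]
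On $C$ we then have $g_q+n\neq0$ for every $q\leq K$, including $q=p$. On $E$
we have $\varphi(\bg)(n)=0$. So every $\bg\in E\cap C$ satisfies $g_q+n=0$ for
some $q>K$, and by the independence of the coordinates
\[ \PP(E\cap C)\leq\sum_{q>K}\frac{\PP(C)}{q^2}\leq\frac{\PP(C)}K. \]
Summing over $C$ gives $\PP(E)\leq1/K$, and $K$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of part (ii) of the Main Theorem]
Let $Y$ be the set of $x\in X$ that belong, for each $p$, to exactly one of the
sets $V_{p,a}$. Define $\psi:Y\to\GG$ by taking this $a$ as the $p$-th
coordinate of $\psi(x)$. (This set and this map are also used in
\cite{Peckner,KLW}.) Both $Y$ and $\psi$ are Borel, and $TY=Y$ because
$TV_{p,a}=V_{p,a+1}$.

The set $\GG_0=\varphi^{-1}(Y)$ is $\Tu$-invariant. It has full measure, by
Lemma \ref{lem-key} applied to the countably many pairs $(p,a)$. Since
$\varphi(\bg)\in V_{p,g_p}$ for every $p$, we have $\psi(\varphi(\bg))=\bg$ on
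$\GG_0$. Therefore $\varphi$ is a bijection, with Borel inverse $\psi$, from
$\GG_0$ onto the $T$-invariant Borel set
\[ X_0=\varphi(\GG_0)=\{x\in Y:\ \varphi(\psi(x))=x\}. \]
It conjugates $\Tu$ to $T$, and it carries $\PP$ to $\Pi$ by Proposition
\ref{prop-Mirsky}. In particular $\Pi(X_0)=1$, and $\varphi$ is an isomorphism.
\end{proof}

\begin{remark}
The argument can be made quantitative, although the Main Theorem does not
require this. Let $K\geq p$, and fix $2K$ consecutive terms of the progression
$n\equiv-a\ (\mathrm{mod}\ p^2)$. A prime $q\neq p$ deletes at most $2K/q^2+1$
of them. Since
$\sum_qq^{-2}<\frac14+\sum_{j\geq1}\frac1{4j(j+1)}=\frac12$, on a $K$-cylinder
with $g_p\neq a$ the primes $q\leq K$ delete fewer than $2K$ terms in total. Any
remaining term can serve as $n$ in the proof of Lemma \ref{lem-key}. Now sum
over $a$. With probability at least $1-p^2/K$, the class $-g_p$ is the only
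class modulo $p^2$ on which the finite word
$\varphi(\bg)(1),\ldots,\varphi(\bg)(2Kp^2)$ vanishes.
\end{remark}

\section{Spectral analysis of the translation}\label{sec-spectrum}
Let $\mathbb Uf=f\circ\Tu$. This is a unitary operator on $L^2(\GG,\BB,\PP)$.

\begin{prop}\label{prop-spectrum}
The space $L^2(\GG,\BB,\PP)$ has an orthonormal basis
$\{\xi_\lambda\}_{\lambda\in\Lambda}$ with
$\mathbb U\xi_\lambda=\lambda\xi_\lambda$.
\end{prop}
\begin{proof}
If $\lambda^{M_K}=1$, let $\xi_\lambda$ take the value $\lambda^n$ on the
$K$-cylinder containing $n\bu$. This function is well defined, and it does not
change when $K$ is increased. We have $|\xi_\lambda|=1$ and
$\mathbb U\xi_\lambda=\lambda\xi_\lambda$. As the eigenvalues are distinct, the
$\xi_\lambda$ are orthonormal. The $M_K$ functions with $\lambda^{M_K}=1$
therefore span the $M_K$-dimensional space of functions that are constant on
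$K$-cylinders. The union of these spaces is dense in $L^2$.
\end{proof}

\begin{proof}[Proof of part (i) of the Main Theorem]
If $\mathbb Uf=\kappa f$, then $(\lambda-\kappa)\langle f,\xi_\lambda\rangle=0$
for every $\lambda\in\Lambda$. By Proposition \ref{prop-spectrum}, the spectrum
is thus pure point, the eigenvalues are exactly the elements of $\Lambda$, and
each is simple. The simplicity of the eigenvalue $1$ means that $\Tu$ is
ergodic. By part (ii), these properties pass to $(X,\mathcal B,\Pi,T)$.
\end{proof}

\begin{proof}[Proof of the Corollary]
An eigenvalue different from $1$ rules out weak mixing. The translation $\Tu$
permutes the $K$-cylinders, so it has zero entropy with respect to the partition
that they form. If an increasing sequence of finite partitions generates the
$\sigma$-algebra, the entropy of a transformation is the limit of its entropies
with respect to these partitions \cite[Theorem 4.22]{Walters}. Hence $\Tu$ has
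zero entropy, and by part (ii) so does $T$.
\end{proof}

\end{document}
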